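\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Proper minimal hypersurfaces in hyperbolic Randers spaces]{Properly immersed minimal hypersurfaces in hyperbolic Randers spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the rotational Busemann--Hausdorff minimal hypersurfaces of the Randers spaces of flag curvature $-1$ modeled on $H^{n+1}$, for every dimension, every Killing navigation field and every axis. For $n=2$ we include the helicoidal surfaces. Apart from one position of the axis, which leads to a planar ODE, the solutions are explicit and we determine which are properly immersed. Every non-Riemannian Randers space form of negative curvature and dimension at least three turns out to contain nontrivial properly embedded minimal hypersurfaces. In the Funk ball they are forward complete. There we also prove, without symmetry assumptions, that a round sphere at infinity bounds a properly immersed minimal hypersurface if and only if its radius exceeds a positive critical angle.
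\end{abstract}

\maketitle

\section{Introduction}

Randers metrics of constant flag curvature are basic model spaces of Finsler geometry. Bao, Robles and Shen \cite{BRS} classified them by their navigation data $(h,W)$. Up to scaling and local isometry, the negatively curved ones, or \emph{hyperbolic Randers space forms}, are the nonempty domains $\Omega=\{|W|_h<1\}$ of two kinds. In the first, $h$ is the metric of $H^{n+1}$ and $W$ is Killing. In the second, $h$ is Euclidean and $W=\pm(x+Qx)$ with $Q$ skew-symmetric; the Funk metric is $W=-x$.

Minimal surfaces for the Busemann--Hausdorff (BH) measure \cite{Shen} have been studied in flat \cite{ST,SST,dST} and positively curved \cite{Cui} Randers spaces. Equations and examples in general $(\alpha,\beta)$-spaces appear in \cite{YHX}, and the Plateau problem under an ellipticity assumption is treated in \cite{OM}. The work closest to ours is that of Cui and Shen \cite{CS}. They found the mean curvature formula for Killing $W$. For $W$ of mixed type on $H^3$, they then obtained local expressions for the BH-minimal surfaces of spherical and hyperbolic rotation about the axis of $W$. Later work concerns isoparametric hypersurfaces of Randers space forms \cite{HDY} and surfaces of revolution for Kropina deformations of $H^3$ \cite{KGTS}.

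The theorem of \cite{CS} fixes the dimension, the type of $W$ and the axis, and it does not say whether its local pieces extend without singularities. We remove these three restrictions, add the parabolic and helicoidal types, and settle the extension problem. In particular, of the two parameter ranges in \cite[Theorem 3.2(c)]{CS}, one gives halves of properly embedded catenoids, while the other never extends to a properly immersed rotational surface. Arbitrary axes are handled by a rigidity lemma based on Picard's theorem. A rigidity of this kind was found for helicoids in a flat Randers space by da Silva and Tenenblat \cite{dST}.

We also treat the second kind of space form, which \cite{CS} does not cover. In the Funk ball we obtain forward complete examples, together with two sharp obstructions that need no symmetry. Every properly immersed BH-minimal hypersurface enters the ball of radius $1/\sqrt{n+1}$, and its boundary at infinity cannot lie in a cap of a certain critical radius $\theta_n>0$. Thus the asymptotic Plateau problem, which is solvable in hyperbolic space \cite{An}, fails here even for small round spheres.

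Section 2 gives the mean curvature formula for arbitrary $W$ (Theorem \ref{mean}) and the rigidity lemma. Section 3 contains the classification (Theorems \ref{axis} and \ref{main}). For one position of the axis, in which no orbit stays in $\Omega$, we obtain only a reduction to an ODE (Remark \ref{exc}). Section 4 proves existence in all hyperbolic Randers space forms (Corollary \ref{all}) and the results on the Funk ball (Theorems \ref{funk} and \ref{plateau}).

\section{Mean curvature of hypersurfaces for arbitrary navigation data}

Throughout, $n\ge2$ and $m=n+1$. Let $M^n$ be a smooth immersed hypersurface, without boundary, of a Randers manifold with navigation data $(h,W)$. Metric notation refers to $h$. For a local unit normal $N$ put
\[B(X,Y)=\la\nabla_XY,N\ra,\quad nH=\tr B,\quad w=\la W,N\ra,\quad W^\top=W-wN,\quad b=|W|^2.\]
The volume form of the induced Finsler metric is $L(w,b)\,dA$, where \cite[Section 2]{CS}
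\[L=\psi(w):=(1-w^2)^{-n/2}\qquad\text{or}\qquad L=(1-w^2)^{1/2}(1-b)^{-m/2}\]
for the BH and the Holmes--Thompson (HT) measure, respectively. The mean curvature form $\mathcal H$ is defined by writing the first variation of volume along $X$ as $\int\mathcal H(X)L\,dA$. We call a BH-minimal hypersurface \emph{nontrivial} if $H\not\equiv0$.

The usual computation for anisotropic integrands removes the Killing hypothesis from the hypersurface formulas of \cite{Cui,CS}.

\begin{thm}\label{mean}
For any $W$ we have $\mathcal H(X)=L^{-1}\cE\,\la N,X\ra$, where
\[\cE=-nH(L-wL_w)+W^\top(L_w)+L_w\dv W+L_b\,N(b).\]
\end{thm}

\begin{proof}
It suffices to take a compactly supported variation $\varphi N$. Then
\[\delta\,dA=-nH\varphi\,dA,\qquad \delta b=\varphi N(b),\qquad \delta w=\varphi\la\nabla_NW,N\ra-W^\top(\varphi).\]
Integrate $-L_wW^\top(\varphi)$ by parts and use
\begin{equation}\label{div}
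\dv_MW^\top=\dv W-\la\nabla_NW,N\ra+nHw.
\end{equation}
The terms containing $\la\nabla_NW,N\ra$ cancel, and the formula follows.
\end{proof}

In the BH case put
\[\Phi=\psi-w\psi'=\frac{1-mw^2}{(1-w^2)^{n/2+1}},\qquad\text{and note that}\qquad \psi''=\frac{n(1+mw^2)}{(1-w^2)^{n/2+2}},\quad\Phi'=-w\psi''.\]
From now on $W$ is homothetic: $\la\nabla_XW,X\ra=c|X|^2$ with $c$ constant. Then
\[\cE=-nH\Phi+\psi''W^\top(w)+mc\,\psi'.\]
Together with \eqref{div}, this gives the following.

\begin{cor}
$M$ is BH-minimal if and only if
\begin{equation}\label{eq}
(1+mw^2)\,W^\top(w)=(1-w^2)\big[(1-mw^2)H-mcw\big].
\end{equation}
In that case
\begin{equation}\label{flux}
\dv_M(\Phi W^\top)=c\,(n\psi+w\psi').
\end{equation}
\end{cor}

At $p\in M$ we have $W^\top(w)=q_p(W)$, where $q_p$ is the quadratic form on vector fields
\[q_p(Y)=\la\nabla_{Y^\top}Y,N\ra-B(Y^\top,Y^\top).\]
The second order part of $\cE$ is therefore $-\Phi\tr B-\psi''B(W^\top,W^\top)$. It is elliptic wherever $mw^2<1$; compare the threshold $1/\sqrt3$ in \cite{SST}. In a space form, near such points, solutions are analytic and satisfy the strong maximum principle.

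\begin{lem}\label{picard}
Let $h$ be hyperbolic or Euclidean, let $M$ be BH-minimal, and let $K$ be a Killing field of $h$ tangent to $M$. Then $K(w)=\la[K,W],N\ra$ vanishes at every point where $(H,c)\ne(0,0)$.
\end{lem}

\begin{proof}
Let $g_t$ be the flow of $K$. The fields $W_t=g_t^*W=e^{t\,\mathrm{ad}K}W$ lie in the finite dimensional algebra of homothetic fields. Fix $p\in M$. For small $t$, the values of $H$, $w$ and $W^\top(w)$ at $g_t(p)$ are $H(p)$, $\la W_t(p),N(p)\ra$ and $q_p(W_t)$. These are entire functions of $t$, so they satisfy \eqref{eq} for all complex $t$.

If $w(t)$ is not constant, Picard's theorem shows that it takes one of the values $\pm i/\sqrt m$. There \eqref{eq} reads $2H(p)\mp i\sqrt m\,c=0$, so $H(p)=c=0$.
\end{proof}

\section{Rotational and helicoidal BH-minimal hypersurfaces}

Regard $H^{n+1}$ as the hyperboloid $\la x,x\ra=-1$ in Lorentz space. Let $W=Ax$, with $A$ skew-adjoint, be any Killing field for which $\Omega$ is nonempty. Let $G$, with Lie algebra $\g$, be one of the following groups.
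\begin{itemize}
\item The connected group of isometries fixing a $2$-plane $P$ pointwise. As in \cite{dCD}, it is \emph{spherical}, \emph{hyperbolic} or \emph{parabolic} when $P$ is Lorentzian, spacelike or degenerate.
\item For $n=2$, the \emph{helicoidal} group generated by $K=\pa_\phi+k\pa_\vartheta$, $k\ne0$. Here $h=dr^2+\cosh^2r\,d\phi^2+\sinh^2r\,d\vartheta^2$ in coordinates about some geodesic.
\end{itemize}
For $n=2$ these are all the one-parameter groups of isometries of $H^3$. We call $M\subset\Omega$ \emph{invariant} if the fields of $\g$ are tangent to it. We do not assume that $G$ preserves $W$ or $\Omega$.

\begin{thm}\label{axis}
Let $M$ be a connected invariant BH-minimal hypersurface. Then either $[W,\g]\subset\g$, or $M$ is contained in
\begin{enumerate}
\item a hyperplane $\la x,v_0\ra=0$ with $A^2v_0\in\R v_0$, or
\item a horosphere $\la x,v_0\ra=-1$ with $Av_0=\pm v_0/\sqrt m$.
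\end{enumerate}
All these hyperplanes and horospheres are BH-minimal.
\end{thm}

\begin{proof}
\emph{Step 1: umbilical hypersurfaces.} On a hyperplane with unit normal $v_0$ we have $W^\top(w)=\la x,A^2v_0\ra$. So it is BH-minimal exactly in case (1).

An umbilical hypersurface $\la x,v_0\ra=\mathrm{const}$ with $H\ne0$ is homogeneous. By Lemma \ref{picard} and \eqref{eq}, a piece of it is BH-minimal exactly when $mw^2\equiv1$. Since $w$ is a constant multiple of $\la x,Av_0\ra$, this forces $Av_0$ to be a nonzero multiple of $v_0$. Hence $v_0$ is null. Normalizing $\la x,v_0\ra=-1$ and $N=v_0-x$ gives (2).

From now on assume $[W,\g]\not\subset\g$. We must show that $M$ is umbilical.

\emph{Step 2: helicoidal groups.} Use the half-space model, with height $z$ and the axis of $K$ vertical. Write $W=W_0+W_++W_-$, where $[K,W_0]=0$, $W_+$ is a horizontal translation, and $W_-$ is the image of one under inversion. On these last two planes of fields, $\mathrm{ad}K$ has eigenvalues $-1\pm ik$ and $1\pm ik$. After an inversion we may assume $W_+\ne0$.

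On a connected open set where $H\ne0$, the tangent Killing fields form an $\mathrm{ad}K$-invariant space. It contains $[K,W]$ by Lemma \ref{picard}, hence all horizontal translations. So the set lies in a horosphere and $|H|=1$ there. By connectedness, either $M$ lies in a horosphere or $H\equiv0$.

If $H\equiv0$, then \eqref{eq} gives $q_p(W_t)=0$ for small $t$, hence for all $t$. As $t\to-\infty$, the fields $e^tW_t$ accumulate at every rotation of $W_+$. So $q_p(Y)=0$ for all horizontal translations $Y$. In terms of the Euclidean unit normal $\nu$ and second fundamental form $B_0$, the equations $q_p(Y)=0$ and $H=0$ are
\[zB_0(Y^\top,Y^\top)=(\nu\cdot Y)^2\nu_z,\qquad z\tr B_0=-2\nu_z.\]
If $\nu_z\ne0$, the vectors $Y^\top$ fill the tangent plane and these two equations have incompatible signs. Thus $\nu_z\equiv0$, and $M$ lies in a vertical plane.

\emph{Step 3: rotation groups, $H\ne0$.} The assumption now means $AP\not\subset P$. The orbit of $x\notin P$ is a sphere, a sheet of a hyperboloid or a paraboloid, and it affinely spans $x+P^\perp$. Let $T$ be the unit tangent of $M$ orthogonal to the orbits, and denote differentiation along $T$ by a dot. The vectors $x,T,N$ span $P+\R x$. So there are functions $\kappa,\mu$ such that
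\[v=N+\kappa x,\qquad \ell=T-\mu x\]
form a basis of $P$. All of $\kappa,\mu,v,\ell$ are constant on orbits, and $\kappa$ is the principal curvature along the orbits. Also $w=-\la x,Av\ra$.

Where $H\ne0$, Lemma \ref{picard} makes $w$ constant on orbits, so $Av\in P$. Hence $v$ stays in the fixed line $P\cap A^{-1}P=\R v_0$. As $v$ is orthogonal to $M$, the function $\la x,v_0\ra$ is locally constant. By Step 1 and connectedness, either $M$ lies in a horosphere or $H\equiv0$.

\emph{Step 4: rotation groups, $H\equiv0$.} Now $\dot N=(n-1)\kappa T$ and $\dot T=x-(n-1)\kappa N$. Since $\dot v,\dot\ell\in P$, we obtain
\begin{equation}\label{frame}
\dot v=n\kappa\ell,\quad\dot\ell=-(n-1)\kappa v-\mu\ell,\quad\dot\kappa=-n\kappa\mu,\quad\dot\mu=1-\mu^2+(n-1)\kappa^2.
\end{equation}
Suppose $M$ is not totally geodesic, and take an integral curve of $T$ on which $\kappa\ne0$. Differentiating $w=\la Ax,v\ra$ along $W^\top=Ax-wN$ gives
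\[0=W^\top(w)=\la x,A^2v\ra+\kappa\big(\la x,Av\ra^2+n\la x,A\ell\ra^2\big).\]
This polynomial vanishes on an open part of the orbit, which lies in an irreducible quadric. So on the affine span of the orbit,
\begin{equation}\label{poly}
\la x,A^2v\ra+\kappa\big(\la x,Av\ra^2+n\la x,A\ell\ra^2\big)=\kappa\lambda\,(\la x,x\ra+1),
\end{equation}
where $\lambda$ depends only on the orbit. The quadratic part is
\begin{equation}\label{quad}
\la y,Av\ra^2+n\la y,A\ell\ra^2=\lambda\la y,y\ra\qquad(y\in P^\perp).
\end{equation}
If $\lambda=0$ on some orbit, then $AP\subset P$. So $\lambda$ never vanishes, and we derive a contradiction for each type.

In the hyperbolic type $P^\perp$ is Lorentzian, whereas the left side of \eqref{quad} is semidefinite.

In the spherical type, comparing ranks gives $n=2$. The projections $\alpha,\zeta$ of $Av,A\ell$ to $P^\perp$ then satisfy $\alpha\perp\zeta$ and $|\alpha|^2=2|\zeta|^2=\lambda$. Differentiating both lengths by \eqref{frame} gives $\dot\lambda=0=-2\mu\lambda$. So $\mu\equiv0$, contrary to the last equation of \eqref{frame}.

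In the parabolic type, the Gram determinant $1-\kappa^2-\mu^2$ of $v,\ell$ vanishes, so $\dot\mu=n(1-\mu^2)$. The curve therefore continues analytically in $H^{n+1}$ to a point where $\mu=0$, and the above identities persist. At that point $\kappa^2=1$ and $v\in P\cap P^\perp$. Taking $y=v$ in \eqref{quad} gives $Av\in P^\perp$. Differentiating \eqref{poly} in the direction $v$, with $\la x,v\ra=-\kappa$, gives $\la Av,Av\ra=2\lambda$. Taking $y=Av$ in \eqref{quad} now gives $4\lambda^2\le2\lambda^2$, which is impossible.
\end{proof}

It remains to study the case $[W,\g]\subset\g$. The space of principal orbits has metric $dr^2+f(r)^2du^2$, and the orbits have volume density $V(r)$:
\[\begin{array}{l|c|c|l}
\text{type}&f&V&\text{range}\\\hline
\text{spherical}&\cosh r&\sinh^{n-1}r&r>0,\ u\in\R\\
\text{hyperbolic}&\sinh r&\cosh^{n-1}r&r>0,\ u\in\R/2\pi\mathbb Z\\
\text{parabolic}&e^r&e^{(n-1)r}&r\in\R,\ u\in\R\\
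\text{helicoidal}&\sinh r\cosh r/V&(\cosh^2r+k^2\sinh^2r)^{1/2}&r>0,\ u=\vartheta-k\phi\in\R/2\pi\mathbb Z
\end{array}\]
Put $J=fV$. Both $f$ and $J$ have positive derivative and tend to $\infty$. At the lower end of the range $J\to0$, and also $f\to0$ except in the spherical type.

We say that $W$ is in \emph{standard position} if
\[W=\e\pa_u+Z,\qquad Z\in\g,\]
where $\pa_u$ means $\pa_\vartheta$ in the helicoidal type. We may take $\e\ge0$.

The position is always standard in the helicoidal type, where $W=W_0$. It is also standard for nondegenerate $P$, where $A=A|_P\oplus A|_{P^\perp}$. In the parabolic type, take half-space coordinates $(t,y,z)$ in which $G$ is the group of motions of $y\in\R^{n-1}$. The flow of $W$ consists of similarities permuting the orbits. So either the position is standard or, after translating $t$,
\begin{equation}\label{dil}
W=\e(t\pa_t+y\cdot\pa_y+z\pa_z)+Z,\qquad\e\ne0,\quad Z\in\g.
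\end{equation}
We return to \eqref{dil} in Remark \ref{exc}.

Assume standard position. If $\e=0$, then $w=0$ and $\cE=-nH$, so one gets exactly the invariant minimal hypersurfaces of $H^{n+1}$. Let $\e>0$. The function $|W|$ is independent of $u$, increases with $r$, and is at least $\e f$. So the orbits meeting $\Omega$ are those with $r<R$, for some finite $R$.

Parametrize the profile curve by arc length, with $\dot r=\sin\sigma$ and $f\dot u=\cos\sigma$. For $N=\sin\sigma\,f^{-1}\pa_u-\cos\sigma\,\pa_r$ in the orbit space we have
\begin{equation}\label{data}
w=\e f\sin\sigma,\quad\tau:=\la W,T\ra=\e f\cos\sigma,\quad W^\top(w)=\tau\dot w,\quad nH=\frac{J'}J\cos\sigma-\dot\sigma.
\end{equation}
Since $w\cos\sigma=\tau\sin\sigma$, it follows that
\begin{equation}\label{noether}
\frac d{ds}\big(J\cos\sigma\,\Phi(w)\big)=-J\sin\sigma\;\cE.
\end{equation}
Arcs with constant $r$ have $\cE\neq0$. Hence $M$ is BH-minimal exactly when $r$ is constant on no arc and the \emph{energy}
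\[E=J\cos\sigma\,\Phi(w)\]
is constant. This extends the first integral of \cite{CS}. Orient the curve so that $E\ge0$. For $E>0$, define $r(w)$ and $u(w)$, for $w^2<1$ and $mw^2\ne1$, by
\begin{equation}\label{param}
J(r)^2\Big(1-\frac{w^2}{\e^2f(r)^2}\Big)=\frac{E^2}{\Phi(w)^2},\qquad
u(w)=\e E\int\frac{r'(w)\,dw}{w\,J(r(w))\,\Phi(w)}.
\end{equation}
Where the left side of the first equation is positive, it increases in $r$ from $0$ to $\infty$ with positive derivative. So $r(w)$ is well defined, analytic and even.

\begin{thm}\label{main}
Let $W$ be in standard position with $\e>0$.

\textup{(1)} The profile curves of invariant BH-minimal hypersurfaces are exactly the regular arcs in $\{r<R\}$ of the following curves:
\begin{itemize}
\item[(a)] $u=\mathrm{const}$, which gives a hyperplane or, in the helicoidal type, a helicoid;
\item[(b)] $u=\pm\int\sqrt{m\e^2-f^{-2}}\,dr$, with $m\e^2f^2>1$;
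\item[(c)] the curve \eqref{param} with $E>0$ and $mw^2<1$;
\item[(d)] the curve \eqref{param} with $E>0$ and $1/m<w^2<1$.
\end{itemize}

\textup{(2)} The whole curve \textup{(c)} generates an analytic hypersurface $C_E$, properly immersed in $H^{n+1}$, with $H\not\equiv0$. It meets $\Omega$ if and only if $E<J(R)$.

\textup{(3)} A connected invariant BH-minimal hypersurface that is properly immersed in $\Omega$ lies in one of the following:
\begin{itemize}
\item a hyperplane or helicoid \textup{(a)};
\item a hypersurface $C_E$ with $0<E<J(R)$;
\item a horosphere $u=\pm\log\cosh r+\mathrm{const}$, which occurs only in the spherical type with $m\e^2=1$.
\end{itemize}
Conversely, each of these meets $\Omega$ in a properly immersed BH-minimal hypersurface.

\textup{(4)} $C_E\cap\Omega$ is embedded for all $E$ in the spherical and parabolic types, and in the hyperbolic type if $n\le3$. In every type it is embedded for $E$ close to $J(R)$.
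\end{thm}

\begin{proof}
(1) Let $E=0$. Where $\cos\sigma\ne0$ we have $mw^2=1$, and $du/dr=\cot\sigma/f$ gives (b). At a boundary point of this set, continuity would give $\dot w=0$, whereas \eqref{data} gives $\dot w=\e f'>0$. So the curve is entirely of kind (a) or entirely of kind (b).

Let $E>0$. Then $\Phi$ never vanishes, and eliminating $\sigma$ gives $r=r(w)$. Where $w\ne0$ we have $\dot r\ne0$, so $\dot w\ne0$. Where $w=0$, the equation $\cE=0$ and \eqref{data} give
\begin{equation}\label{neck}
(1+n\tau^2)\dot\sigma=J'/J,\qquad\dot w=\tau\dot\sigma>0,\qquad H=\tau^2\dot\sigma>0.
\end{equation}
So $w$ is a parameter, and $du/dr=\cot\sigma/f=\e E/(wJ\Phi)$ gives \eqref{param}. Conversely, all the listed arcs have constant energy, and $r$ is constant on no subarc.

(2) For $mw^2<1$, the function $\Phi$ is positive and $d\Phi/d(w^2)<0$. Hence $r$ is an analytic function of $w^2$ with positive derivative. So $u(w)$ is analytic with $u'>0$, also at $w=0$. As $mw^2\to1$ we have $r\to\infty$, which gives properness. The minimum $r_0$ of $r$ satisfies $J(r_0)=E$, and there $H>0$ by \eqref{neck}.

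(3) Suppose a profile curve of $M$ has kind (b) or (d). Along it,
\[1>\e f\ge|w|\ge1/\sqrt m,\qquad|\dot r|=|w|/(\e f)\ge1/\sqrt m.\]
Follow an integral curve of $\pm T$ in the direction of decreasing $r$. Since $|W|$ decreases, each finite length of it stays in a compact subset of $\Omega$. By properness it continues until it reaches a nonprincipal orbit or the axis. The lower bounds on $f$ and $|\dot r|$ force the type to be spherical and the curve to reach a point $p\in M$ on the axis.

The space $T_pM$ is $G$-invariant, hence orthogonal to the axis. Therefore $|w(p)|=\e<1$. Since $J\to0$ at $p$, we get $E=0$. So the kind is (b) and $m\e^2=1$, and (b) integrates to the stated horospheres.

A curve of kind (c) stays in $r\ge r_0$, so by connectedness $M\subset C_E$. If all profile curves have kind (a), then $M$ is minimal in $H^{n+1}$, and by analyticity it lies in one hyperplane or helicoid. The converse holds because all the listed hypersurfaces are proper in $H^{n+1}$.

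(4) Since $u'>0$, the hypersurface is embedded when $u$ takes values in $\R$. Otherwise normalize $u(0)=0$. As $u$ is odd, it suffices to show $u<\pi$ on $\{w\ge0:r(w)<R\}$. This interval shrinks to $0$ as $E\to J(R)$, which proves the last assertion.

In the hyperbolic type put $a=\e\sinh r<1$ and $a_0=\e\sinh r_0$. Since $V$ increases, $a\cos\sigma\,\Phi\le a_0$. Also $\Phi^2\ge1-2mw^2$. Hence $\sigma\ge\beta$, where $\beta(a)$ is the least nonnegative root of
\[a^2\cos^2\beta\,(1-2ma^2\sin^2\beta)=a_0^2.\]
With $t=a\cos\beta$ we have $a\sin\beta=\sqrt{t^2-a_0^2}/(\sqrt{2m}\,t)$, and so
\[du=\cot\sigma\,\frac{dr}{\sinh r}\le\cot\beta\,\frac{da}a=d\beta+\frac{dt}{a\sin\beta}=d\Big(\beta+\sqrt{2m(t^2-a_0^2)}\Big).\]
Thus $u\le\beta+\sqrt{2m}\cos\beta\le\arcsin(1/\sqrt{2m})+\sqrt{2m-1}$. This is less than $\pi$ for $m\le4$.
\end{proof}

\begin{rem}
Theorem 3.2 of \cite{CS} is part (1) for $n=2$, $W=\e_1\pa_\phi+\e_2\pa_\vartheta$ and the first two types. Its parameter is $s=w^2/\e_k^2$. The range $s<1/(3\e_k^2)$ is half of a properly embedded catenoid, which meets $\Omega$ exactly when
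\[0<|E|<\frac{\sqrt{(1-\e_1^2)(1+\e_2^2)}}{\e_1^2+\e_2^2}.\]
The range $s>1/(3\e_k^2)$ is our kind (d), which never extends to a proper invariant surface.
\end{rem}

\begin{rem}\label{exc}
In the position \eqref{dil}, $|W|$ is unbounded on every orbit. So this position does not occur if $M$ contains a whole orbit. To describe the invariant hypersurfaces, put $t=e^u\tanh r$ and $z=e^u/\cosh r$, with $r\in\R$. Then $f=\cosh r$ and $V=z^{1-n}$. The formulas \eqref{data} remain valid, except that
\[nH=n\tanh r\cos\sigma+(n-1)\frac{\sin\sigma}{\cosh r}-\dot\sigma.\]
The BH-minimal profiles are therefore exactly the solutions of
\[\dot r=\sin\sigma,\qquad(\Phi+\psi''\tau^2)\dot\sigma=(n\Phi-w^2\psi'')\tanh r\cos\sigma+(n-1)\Phi\,\frac{\sin\sigma}{\cosh r}.\]
We have not integrated this system or determined which of its solutions are proper.
\end{rem}

\begin{rem}
Kind (b) belongs to an explicit family with no symmetry. Let $S\subset\Omega$ be any $(n-1)$-dimensional submanifold along which the normal part of $W$ is longer than $w_*=1/\sqrt m$. Locally choose a unit normal $\nu$ of $S$ with $\la W,\nu\ra=w_*$. For small $t$,
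\[X(p,t)=e^{-\sqrt m\,tA}\big(p\cosh t+\nu(p)\sinh t\big),\qquad p\in S,\]
is an immersion. Its unit normal is $e^{-\sqrt m\,tA}(p\sinh t+\nu\cosh t)$, and $w\equiv w_*$. So it is BH-minimal by \eqref{eq}.

Its compact pieces even minimize BH volume in their homology class. Indeed, $\psi$ is convex and $\Phi(w_*)=0$, so $\psi(w)\ge\psi'(w_*)w$ with equality at $w_*$. The integral $\int w\,dA$ is the flux of a divergence-free field, so the usual calibration argument applies.
\end{rem}

\section{Complete BH-minimal hypersurfaces in the Funk space}

Now let $h$ be Euclidean on $\R^m$. The BH volume is unchanged under $W\mapsto-W$, so we compute with $W=x+Qx$ and $c=1$.

Choose a $Q$-invariant orthogonal splitting $\R^m=\R^p\oplus\R^j$, with $p=1$ if $\ker Q\ne0$ and $p=2$ otherwise. In both cases $j\ge2$. Consider $SO(p)\times SO(j)$-invariant hypersurfaces; the field $Qx$ is tangent to the orbits. Let $\rho$ be the norm on $\R^j$. Let $\xi$ be the coordinate on $\R^p$ if $p=1$, and the norm if $p=2$. Put
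\[V=\xi^{p-1}\rho^{j-1},\quad(\dot\rho,\dot\xi)=(\cos\gamma,\sin\gamma),\quad w=\xi\cos\gamma-\rho\sin\gamma,\quad\tau=\rho\cos\gamma+\xi\sin\gamma.\]
Then $\dot w=-\tau\dot\gamma$, and $\tau$ is the derivative of $|x|^2/2$. The equations $\cE=0$ and \eqref{flux} become
\begin{gather}
(\Phi+\psi''\tau^2)\dot\gamma=m\psi'-\Phi\Big((j-1)\frac{\sin\gamma}\rho-(p-1)\frac{\cos\gamma}\xi\Big),\label{ode}\\
\frac d{ds}(V\Phi\tau)=V(n\psi+w\psi')\ge nV.\label{mono}
\end{gather}

We start a solution with $\tau=0$ at a point where $|x|<1/\sqrt m$, so that $\Phi>0$. If $V>0$ there, this is a regular initial value problem.

At a point $\rho=0$, $\xi=d$ (with $d>0$ if $p=2$), we use the Briot--Bouquet theorem \cite[Chapter 4]{IKSY}. It states that an analytic system $\rho\,dY/d\rho=F(\rho,Y)$ with $F(0,0)=0$ has a unique analytic solution with $Y(0)=0$, provided no eigenvalue of $F_Y(0,0)$ is a positive integer. Its proof by majorants also gives analytic dependence on parameters. For $Y=(\xi-d,\gamma)$ the eigenvalues are $0$ and $1-j$. By uniqueness $\xi(\rho)$ is even, so the hypersurface is analytic across $\rho=0$. We call it $D_d$.

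\begin{lem}\label{global}
Each of these solutions continues regularly until it crosses $|x|=1$ transversally. For $s>0$ it satisfies $V,\Phi,\tau>0$.
\end{lem}

\begin{proof}
By \eqref{mono}, $V\Phi\tau$ is positive and increasing for $s>0$, so no factor can vanish. While $|x|\le2$, the three factors are bounded above. Hence they are bounded away from $0$ for $s\ge s_1>0$. So \eqref{ode} stays regular, and $|x|^2$ grows at a rate bounded below.
\end{proof}

\begin{cor}\label{all}
Every non-Riemannian hyperbolic Randers space form of dimension at least three contains a one-parameter family of nontrivial, analytic, properly embedded BH-minimal hypersurfaces.
\end{cor}

\begin{proof}
For Euclidean $h$, take $D_d\cap\Omega$ with $d>0$ small. It is embedded because $|x|$ increases along the profile. At $\rho=0$ we have $nH\Phi=m\psi'(d)\ne0$.

On $H^{n+1}$, a nonzero Killing field is loxodromic, elliptic or parabolic. By the usual normal forms, it is in standard position with $\e>0$ for a group of spherical, hyperbolic or parabolic type, respectively. Apply Theorem \ref{main}.
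\end{proof}

From now on $Q=0$, so $\Omega$ is the unit ball, $p=1$ and $j=n$. The Funk metric is forward complete, and hence so is every properly immersed hypersurface. We write $D_d$ for the disc $D_d\cap\Omega$.

\begin{thm}\label{funk}
Let $M$ be a connected, properly immersed BH-minimal hypersurface of the Funk ball.
\begin{enumerate}
\item We have $\min_M|x|<1/\sqrt m$, and every value in $[0,1/\sqrt m)$ occurs.
\item If $M$ is rotational and is not a hyperplane through $0$, its axis passes through $0$.
\item For a fixed axis through $0$, the rotational $M$ correspond bijectively, through their orbit nearest to $0$, to the points of $\{\rho\ge0,\ \rho^2+\xi^2<1/m\}$. They are embedded discs for $\rho=0$ and immersed copies of $\R\times S^{n-1}$ for $\rho>0$, up to coverings.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By properness, $|x|$ attains its minimum. There $x^\top=0$ and $|w|=|x|$, and \eqref{flux} gives $\Phi\,\Delta_M(|x|^2/2)>0$. Since the Laplacian is nonnegative, $\Phi>0$. The discs $D_d$ realize all the values.

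(2) Suppose the axis misses $0$. By Lemma \ref{picard}, the bracket of $W=x$ with each infinitesimal rotation about the axis is tangent to $M$. Some such bracket is a nonzero translation orthogonal to the axis. By rotational invariance all these translations are tangent, so $M$ is a hyperplane. Now \eqref{eq} gives $w=0$.

(3) By (1), a nearest orbit provides initial data for Lemma \ref{global}. These data determine $M$. On the axis this uses analyticity, which holds because $\Phi>0$. Conversely, the lemma gives a proper hypersurface with a unique nearest orbit; when $\rho>0$ we apply it in both directions.
\end{proof}

Write $\pa_\infty M=\overline M\cap S^n$ for the boundary at infinity.

\begin{thm}\label{plateau}
There is $\theta_n\in(0,\pi/2)$ with the following properties.
\begin{enumerate}
\item Every round $(n-1)$-sphere in $S^n$ of angular radius $\theta\in(\theta_n,\pi/2]$ is the boundary at infinity of a properly embedded, forward complete BH-minimal disc.
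\item No properly immersed BH-minimal hypersurface of the Funk ball has $\pa_\infty M$ contained in a closed cap of angular radius $\theta_n$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $e$ be the unit vector of the $\xi$-axis. For $0\le d<1/\sqrt m$, let $\theta(d)$ be the angular radius of $\pa_\infty D_d$ about $e$. It is continuous by transversality, and $\theta(0)=\pi/2$.

\emph{Step 1: for $d>0$ and $s>0$, we have $w>0$ and $0<\gamma<\pi/2$.} This holds for small $s$, because $n\Phi\dot\gamma(0)=m\psi'(d)>0$. Consider the first point where it fails; there $\xi,\rho>0$.
\begin{itemize}
\item If $\gamma=\pi/2$, then $w=-\rho<0$.
\item If $\gamma=0$, then $w=\xi>0$, and \eqref{ode} gives $\dot\gamma>0$.
\item If $w=0$ and $0<\gamma<\pi/2$, then \eqref{ode} gives $\dot\gamma<0$, so $\dot w>0$.
\end{itemize}
Each is impossible at a first failure. Thus $D_d$ is the graph of an increasing function $\xi(\rho)\ge d$. It is also a radial graph over a cap of radius $\theta(d)<\pi/2$.

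\emph{Step 2: $\theta$ is strictly decreasing.} Write a radial graph as $x=y(\omega)^{1/n}\omega$, with $\omega\in S^n$ and $y>0$. Then
\[dA=a\,d\omega,\qquad a=\sqrt{y^2+|\nabla y|^2/n^2},\qquad w=y^{m/n}/a.\]
Let $\bar\psi$ equal $\psi$ on $[0,w_*]$, where $w_*=1/\sqrt m$, and equal $\psi'(w_*)w$ for $w\geq w_*$. It is convex and $C^1$. So $\Lambda(a,z)=a\bar\psi(z/a)$ is convex for $a,z>0$, with $\Lambda_a\ge0$ and $\Lambda_z>0$. Now $a$ is convex in $(y,\nabla y)$, and $y^{m/n}$ is strictly convex. Hence the functional $\int\Lambda(a,y^{m/n})\,d\omega$ is strictly convex.

On a given cap it therefore has at most one critical point with boundary value $1$. Each $D_d$ with $d>0$ is such a critical point, because $0<w<w_*$ on it. So $\theta$ is injective, hence strictly decreasing. Put
\[\theta_n=\lim_{d\to1/\sqrt m}\theta(d).\]
Assertion (1) follows.

\emph{Step 3: $\theta_n>0$.} Let $C\ge1$ bound $n\psi+w\psi'$ on $[0,w_*]$. Since $\rho$ increases, \eqref{mono} gives $\Phi\tau\le Cs$. Put $\eta=w_*/4$ and $s_0=\eta\Phi(\eta)/C$, and let $d\ge2\eta$. Since $s_0<1-w_*$, the profile lies in the ball for $s\le s_0$.

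At a point where $w\le\eta$, the inequality $\tau^2+w^2\ge d^2$ gives $\tau\ge\eta$, and so $s\ge s_0$. Thus for $s<s_0$ we have $\dot\rho=\cos\gamma\ge w>\eta$. Hence $\sin\theta(d)\ge\eta s_0$.

\emph{Step 4: a half-space property.} Suppose $M$ is as in (2), with the cap centered at $e$. For a unit vector $e'$ near $e$, put $\zeta=\la x,e'\ra$ and $\nu=\la N,e'\ra$, and set
\[Y=\psi\,e'^\top-\psi'\nu\,x^\top.\]
This field does not depend on the sign of $N$. Since $e'^\top(w)=x^\top(\nu)$, we find $\dv_MY=\nu(\psi'-\cE)=\nu\psi'$. Therefore
\[\dv_M(\zeta Y)=\psi(1-\nu^2)+w\psi'\nu^2.\]
The right side is positive where $\zeta\ne0$, because $\nu^2=1$ implies $w=\pm\zeta$. The set $\{\zeta\le0\}$ is compact in $M$. Applying the divergence theorem to the Lipschitz field $\min(\zeta,0)Y$ shows that $\zeta\ge0$ on $M$.

Letting $e'$ vary, we see that $M$ lies in a cone $\{\xi\ge\delta|x|\}$ with $\delta>0$. A smooth hypersurface in this cone misses the vertex. So $\xi>0$ on $\overline M$.

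\emph{Step 5: sliding.} The compact set $\overline M$ lies strictly above $\overline{D_0}$. Suppose there is a first $d<1/\sqrt m$ for which $\overline{D_d}$ meets it. As $\theta(d)>\theta_n$, all contact points are interior, and $M$ lies on one side of $D_d$. At a contact point the tangent spaces agree, so $mw^2<1$ for both hypersurfaces. By the strong maximum principle, the contact set is open and closed in $D_d$. Then $\pa_\infty D_d\subset\pa_\infty M$, which is false.

So $M$ lies above every $D_d$, and $\xi\ge1/\sqrt m$ on $M$. This contradicts Theorem \ref{funk}(1) and proves (2).
\end{proof}

\end{document}
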